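\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\IP{\mathrm{IP}}
\newcommand\HP{\mathrm{HP}}
\newcommand\rec{\mathrm{rec}}
\newcommand\dHP{d_{\mathrm{HP}_k}}
\newcommand\dAP{d_{\mathrm{AP}_k}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Recurrence constants over finite fields]{On the Furstenberg and Furstenberg--Katznelson constants over finite fields: a short proof and a counterexample}
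\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime and $3\le k\le p$. The main theorem of Shalom \cite{Sh} states that four optimal constants for $k$-term recurrence in $\F_p^\omega$, denoted $c$, $c^{\rec}$, $c_{\IP}$ and $c_{\IP}^{\rec}$, all equal the convex envelope of a function $\dHP$ that counts Hall--Petresco progressions. We show that this statement is false, and we give a short elementary proof of the parts of it that are true. Namely,
$$c_{\IP}^{\rec}=c_{\IP}\le c^{\rec}=c=\conv\dHP,$$
and for every $k$ and $p$ the inequality is strict at infinitely many densities. We give a correct formula for $c_{\IP}$. We also show that the lower bound for the IP Roth theorem deduced in \cite{Sh} fails for all large $p$. The proofs use averaging and explicit random sets, and no structure theory.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

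\subsection{Overview}
The IP Szemer\'edi theorem of Furstenberg and Katznelson \cite{FK} allows the common difference of a progression in a dense set to be confined to any IP set chosen in advance. One can ask whether this constraint lowers the density of progressions that can be guaranteed. According to \cite[Theorem 3.4]{Sh}, in $\F_p^\omega$ it does not. That theorem asserts that, for $3\le k\le p$ and $\delta\in[0,1]$,
\begin{equation}\label{claim}
c_{\IP}^{\rec}(k,\delta)=c_{\IP}(k,\delta)=c^{\rec}(k,\delta)=c(k,\delta)=\conv\dHP(\delta).
\end{equation}
The definitions are recalled in Sections \ref{constants} and \ref{results}.

Our aim was a simpler proof of \eqref{claim}. No proof at full strength exists, because \emph{the second equality in \eqref{claim} is false for every pair $3\le k\le p$}. For instance, when $p=3$ we have
$$c_{\IP}(3,\tfrac34)=\tfrac38<c^{\rec}(3,\tfrac34).$$
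We prove the other three equalities for all $k$, $p$ and $\delta$ (Theorem \ref{true}). The whole argument consists of Lemma \ref{corr} and Section \ref{sec:true}, and it needs no seminorms, characteristic factors or limit formulae. We then disprove the second equality (Theorem \ref{false}) and supply a formula to replace it (Theorem \ref{formula}).

The material is arranged as follows.
\begin{itemize}
\item The rest of Section \ref{intro} discusses earlier work and the sources of our ideas.
\item Section \ref{constants} defines the constants and expresses them through stationary random sets.
\item Section \ref{results} states the qualitative results and derives the quantitative ones from them.
\item Section \ref{questions} lists two open questions.
\end{itemize}
Sections \ref{sec:true}, \ref{sec:false} and \ref{sec:formula} prove the three qualitative theorems, and Section \ref{sec:gap} identifies the step of \cite{Sh} that fails. The Appendix shows that $\dHP$ is the minimal density of ordinary progressions.

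\subsection{On Szemer\'edi's theorem}
Varnavides \cite{Va} showed, by averaging over short progressions, that a dense set of integers contains a positive proportion of all three-term progressions. The same device applies to Szemer\'edi's theorem \cite{Sz}, and our lower bound for $c$ is its analogue for finite subspaces. Furstenberg \cite{Fu} recast Szemer\'edi's theorem as a multiple recurrence theorem. Bergelson, Host, McCutcheon and Parreau \cite{BHMP} studied the uniformity of the resulting bounds.

In the other direction, Bergelson, Host and Kra \cite{BHK} placed Behrend's sets \cite{Be} in a non-ergodic skew product to obtain small triple intersections. Such skew products also appear in \cite[Section 3.2 and Lemma 8.1]{Sh}. Our upper bound for $c$ is a polynomial version of this construction, and our counterexample is a version twisted by a root of unity.

\subsection{The finite field analogue}
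Hall--Petresco groups enter this subject through the limit formula of Bergelson, Tao and Ziegler \cite{BTZ}. The argument of \cite{Sh} combines that formula with averages along IP sets, following Kra and Shalom \cite{KS}. We use neither. The only substantial result we quote is the following one, in the form recorded in \cite[Theorem 1.3]{Sh}. It is needed only for the lower bound in Theorem \ref{quant}(i).

\begin{theorem}[Fox--Lov\'asz \cite{FL}]\label{FL}
For each odd prime $p$ there is $C_p>1$, with $C_p=\Theta(\log p)$, such that every $A\subseteq\F_p^n$ of density $\alpha$ satisfies
$$\E_{x,a\in\F_p^n}1_A(x)1_A(x+a)1_A(x+2a)\ge(\alpha/3)^{C_p}.$$
\end{theorem}

Progressions with difference in $\{0,1\}^n$ are known to behave unlike ordinary ones. In the language of Bhangale, Khot and Minzer, they admit abelian embeddings into $\Z$; see \cite{BKM,Mi}. An embedding of this kind, into $\Z[e^{2\pi i/p}]$, underlies our counterexample.

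Two further devices have precedents. In Theorem \ref{quant}(ii) we reduce an equation with complex coefficients to the midpoint equation, as Korsky \cite{Ko} does for isosceles right triangles. In Theorem \ref{formula} we use a product measure with a random bias, in the spirit of the equal-slices measure of Polymath \cite{Po}.

\section{The constants}\label{constants}
Throughout, $p$ is a prime and $3\le k\le p$, as in \cite{Sh}. We write $V=\F_p^\omega$ for the vector space with basis $e_1,e_2,\dots$, and $V_n\cong\F_p^n$ for the span of $e_1,\dots,e_n$. For finite $F\subseteq\N$ we put $e_F=\sum_{i\in F}e_i$.

\subsection{The Furstenberg constant}
For a F\o lner sequence $\Phi=(\Phi_N)$ in $V$ and $E\subseteq V$, let $d_\Phi(E)=\limsup_N|E\cap\Phi_N|/|\Phi_N|$.

\begin{definition}
The \emph{Furstenberg constant} is
$$c(k,\delta)=\inf_{\Phi}\ \inf_{d_\Phi(E)\ge\delta}\ \sup_{\gamma\ne0}\ d_\Phi\Big(\bigcap_{j=0}^{k-1}(E-j\gamma)\Big).$$
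\end{definition}

\subsection{The Furstenberg--Katznelson constant}
For a sequence $(\gamma_n)$ in $V$, let $\IP^+(\gamma_n)$ be the set of sums $\sum_{n\in F}\gamma_n$ with $F$ finite and non-empty. It may contain $0$. With the multiset convention of \cite{Sh}, this is the set written there as $\IP((\gamma_n))\setminus\{0\}$.

\begin{definition}
The \emph{Furstenberg--Katznelson constant} is
$$c_{\IP}(k,\delta)=\inf_{\Phi}\ \inf_{d_\Phi(E)\ge\delta}\ \inf_{(\gamma_n)}\ \sup_{\gamma\in\IP^+(\gamma_n)}d_\Phi\Big(\bigcap_{j=0}^{k-1}(E-j\gamma)\Big).$$
\end{definition}

Taking $\gamma_n=e_n$ shows that $c_{\IP}\le c$.

\subsection{Dynamical constants}
A \emph{$V$-system} is a compact metric space $X$ with a Borel probability measure $\mu$ and a measure-preserving action $T$ of $V$. It need not be ergodic.

\begin{definition}
The constants $c^{\rec}(k,\delta)$ and $c^{\rec}_{\IP}(k,\delta)$ are defined like $c(k,\delta)$ and $c_{\IP}(k,\delta)$, with two changes. The first two infima run over all $V$-systems and all measurable $A$ with $\mu(A)\ge\delta$, and the density is replaced by $\mu\big(\bigcap_{j=0}^{k-1}T^{-j\gamma}A\big)$.
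\end{definition}

A \emph{stationary set} is a random subset $R\subseteq V$ whose law on $\{0,1\}^V$ is translation invariant. Its \emph{density} is $\PP(0\in R)$, and we put
$$\rho_R(\gamma)=\PP\big(0,\gamma,\dots,(k-1)\gamma\in R\big).$$
The density and each $\rho_R(\gamma)$ are affine and weak$^*$ continuous functions of the law of $R$.

The next lemma is the correspondence principle together with its converse. Both are known (see \cite[Theorems 2.8 and 2.10]{Sh} and the references there), and in $V$ the proof is short.

\begin{lemma}\label{corr}
With $R$ ranging over stationary sets of density at least $\delta$,
\begin{align*}
c(k,\delta)=c^{\rec}(k,\delta)&=\inf_R\ \sup_{\gamma\neq0}\rho_R(\gamma),\\
c_{\IP}(k,\delta)=c_{\IP}^{\rec}(k,\delta)&=\inf_R\ \inf_{(\gamma_n)}\ \sup_{\gamma\in\IP^+(\gamma_n)}\rho_R(\gamma).
\end{align*}
\end{lemma}

\begin{proof}
A set $A$ in a $V$-system gives the stationary set $R=\{v:T^vx\in A\}$, where $x$ has law $\mu$. Every stationary set arises in this way from the shift on $\{0,1\}^V$. This proves the formulae for $c^{\rec}$ and $c^{\rec}_{\IP}$.

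Given $\Phi$ and $E$, consider the random set $E-x$ with $x$ uniform in $\Phi_N$. Pass to a subsequence along which $|E\cap\Phi_N|/|\Phi_N|\to d_\Phi(E)$ and the laws of these sets converge. The limit $R$ is stationary by the F\o lner property. It has density $d_\Phi(E)$, and $\rho_R(\gamma)\le d_\Phi(\bigcap_j(E-j\gamma))$ for all $\gamma$.

Conversely, let $R$ be stationary. For each $N$, choose a finite list $S_1,\dots,S_M$ of subsets of $V_N$ whose empirical distribution is within $1/N$ of the law of $R\cap V_N$ in total variation. Choose $M$ distinct cosets $y_i+V_N$ that avoid $\Phi_1,\dots,\Phi_{N-1}$. Let $\Phi_N$ be their union, and let $E$ meet $y_i+V_N$ in $y_i+S_i$.

Since $\Phi_N$ is $V_N$-invariant, $\Phi$ is a F\o lner sequence. For $H\subseteq V_N$, the proportion of $x\in\Phi_N$ with $x+H\subseteq E$ is within $1/N$ of
$$\E_{v\in V_N}\PP(v+H\subseteq R)=\PP(H\subseteq R).$$
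So $d_\Phi(E)$ is the density of $R$, and $d_\Phi(\bigcap_j(E-j\gamma))=\rho_R(\gamma)$ for all $\gamma$.
\end{proof}

\section{Main results}\label{results}

\subsection{Qualitative results}
We need two kinds of counting functions. The first is that of \cite[Definitions 3.1 and 3.2]{Sh}.

\begin{definition}[Hall--Petresco progressions]\label{HPdef}
Let $m<p$, let $U_1,\dots,U_m$ be compact metrizable abelian groups with $pU_i=0$, and let $U=\prod_iU_i$. Let $\mathcal L$ be the compact group of maps $P=(P_1,\dots,P_m)\colon\F_p\to U$ in which $P_i$ is a polynomial of degree at most $i$. Put
$$\HP=\{(P(0),\dots,P(k-1)):P\in\mathcal L\},\qquad S(f)=\int_{\HP}\prod_{j=0}^{k-1}f(z_j)\,dz,$$
where $dz$ is the Haar probability measure. Then $\dHP(\delta)$ is the infimum of $S(f)$ over all $U_1,\dots,U_m$ and all measurable $f\colon U\to[0,1]$ with $\int f\ge\delta$.
\end{definition}

\begin{definition}[Weighted progressions]
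Let $w$ be a probability measure on $\F_p^n$. For $A\subseteq\F_p^n$ put
$$\Lambda_w(A)=\PP\big(x,x+a,\dots,x+(k-1)a\in A\big),$$
where $x$ is uniform and $a$ is independent of $x$ with law $w$. Let
$$d_w(\delta)=\min\{\Lambda_w(A):|A|\ge\delta p^n\}.$$
For uniform $w$ we write $\Lambda$ in place of $\Lambda_w$. We let $\dAP(\delta)$ be the infimum of $\Lambda(A)$ over all $n$ and all $A\subseteq\F_p^n$ with $|A|\ge\delta p^n$.
\end{definition}

For $h\colon[0,1]\to[0,1]$, let $\conv h$ be the largest convex minorant of $h$. Equivalently, $\conv h(\delta)$ is the infimum of $\sum_i\lambda_ih(\delta_i)$ over finite convex combinations $\delta=\sum_i\lambda_i\delta_i$. If $h(0)=0$, then $\conv h$ is non-negative and vanishes at $0$, so it is non-decreasing.

\begin{theorem}[The valid part of \eqref{claim}]\label{true}
For all $3\le k\le p$ and $\delta\in[0,1]$,
$$c_{\IP}^{\rec}(k,\delta)=c_{\IP}(k,\delta)\le c^{\rec}(k,\delta)=c(k,\delta)=\conv\dHP(\delta)=\conv\dAP(\delta).$$
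\end{theorem}

\begin{theorem}[Failure of the remaining equality]\label{false}
Let $3\le k\le p$, and let $q$ be a prime power with $q\equiv1\pmod p$. Then
$$c_{\IP}\Big(k,1-\frac1q\Big)=\Big(1-\frac1q\Big)\Big(1-\frac{k-1}q\Big)<c\Big(k,1-\frac1q\Big).$$
\end{theorem}

There are infinitely many such $q$, for example the powers of $2^{p-1}$.

The constant $c_{\IP}$ does have a description of the kind proposed in \cite{Sh}, but with a different law for the common difference. For $n\ge2$ define a measure $w_n$ on $\{0,1\}^n\subseteq\F_p^n$ as follows. Choose $\theta\in[1/n,1]$ so that $\log\theta$ is uniformly distributed. Then let the $n$ coordinates equal $1$ independently with probability $\theta$.

\begin{theorem}[A formula for the IP constants]\label{formula}
For all $3\le k\le p$ and $\delta\in[0,1]$,
$$c_{\IP}^{\rec}(k,\delta)=c_{\IP}(k,\delta)=\lim_{n\to\infty}\conv d_{w_n}(\delta).$$
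\end{theorem}

The gap between $c_{\IP}$ and $c$ comes from the following construction, which is carried out in Section \ref{sec:twist}.

\begin{proposition}[Twisted progressions]\label{twist}
Let $K$ be a finite commutative ring, and let $\zeta\in K$ satisfy $1+\zeta+\dots+\zeta^{p-1}=0$. Write $[j]=1+\zeta+\dots+\zeta^{j-1}$, with $[0]=0$. If $G=K^n$ and $A\subseteq G$ has density at least $\delta$, then
$$c_{\IP}(k,\delta)\le\PP_{x,y\in G}\big(x+[j]y\in A\text{ for }0\le j<k\big).$$
\end{proposition}

The choice $K=\F_p$, $\zeta=1$ gives ordinary progressions. The point is that $K$ may have characteristic different from $p$.

\subsection{Quantitative results}

\begin{theorem}\label{quant}
Let $p$ be an odd prime, and let $C_p$ be as in Theorem \ref{FL}.
\begin{itemize}
\item[(i)] We have $(\delta/3)^{C_p}\le c(3,\delta)\le\delta^3$ for all $\delta$. If $\delta=2^{-n}$ with $n$ large, then $c(3,\delta)\le\delta^{1+\log_2p}+\delta^{2\log_2p}$.
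\item[(ii)] We have $c_{\IP}(3,\delta)\le\delta^{p-1}$ for all sufficiently small $\delta$.
\end{itemize}
\end{theorem}

Part (i) is \cite[Theorem 3.6]{Sh} with $c$ in place of $c_{\IP}$. Since $c_{\IP}\le c$, the upper bounds in that theorem stand. By (ii), its lower bound $c_{\IP}(3,\delta)\ge(\delta/3)^{C_p}$ fails whenever $C_p<p-1$, and hence for all large $p$.

\begin{proof}[Proof, assuming Theorem \ref{true} and Proposition \ref{twist}]
We first recall Behrend's construction \cite{Be}. Let $\ell\ge3$ be odd. Among the points of $\{0,\dots,\frac{\ell-1}2\}^n$, a congruence $x+z\equiv2y\pmod\ell$ is an equality in $\Z^n$. These $(\frac{\ell+1}2)^n$ points lie on at most $n\ell^2$ spheres about the origin, and on one sphere $x+z=2y$ forces $x=y=z$. So for large $n$ there is a set
$$A_{\ell,n}\subseteq(\Z/\ell\Z)^n,\qquad |A_{\ell,n}|=\lceil(\ell/2)^n\rceil,$$
with no non-trivial three-term progression. Its density is at least $2^{-n}$.

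(i) By Theorem \ref{FL}, $(\delta/3)^{C_p}$ is a convex minorant of $d_{\mathrm{AP}_3}$, which gives the lower bound. The constant function $f=\delta$ gives $d_{\mathrm{HP}_3}(\delta)\le\delta^3$. Finally,
$$c(3,2^{-n})\le\Lambda(A_{p,n})=|A_{p,n}|\,p^{-2n}\le(2p)^{-n}+p^{-2n},$$
which is the last bound.

(ii) Take $\ell=(2^p+1)/3$, $K=\Z/\ell\Z$ and $\zeta=-2$. Then $1+\zeta+\dots+\zeta^{p-1}=\ell=0$ in $K$, and $[0],[1],[2]$ are $0,1,-1$. The points $x,x+y,x-y$ can all lie in $A_{\ell,n}$ only if $y=0$. Suppose $2^{-n-1}<\delta\le2^{-n}$. Since $2\ell>\frac43\cdot2^{p-1}$, Proposition \ref{twist} gives
$$c_{\IP}(3,\delta)\le|A_{\ell,n}|\,\ell^{-2n}\le2(2\ell)^{-n}\le2^p(3/4)^n\delta^{p-1}.$$
This is at most $\delta^{p-1}$ once $n$ is large.
\end{proof}

\section{Open questions}\label{questions}
Theorem \ref{quant}(ii) rules out an exponent of order $\log p$, but it does not rule out every polynomial bound.

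\begin{question}
For fixed $p$, is there a $C$ such that $c_{\IP}(3,\delta)\ge\delta^C$ for all small $\delta$?
\end{question}

By Proposition \ref{twist}, a positive answer for $p=3$ would give a power saving for subsets of $\Z[\zeta]/(N)$, with $\zeta=e^{2\pi i/3}$, that contain no equilateral triangle $x,\ x+y,\ x+(1+\zeta)y$ with $y\ne0$.

\begin{question}
Is $c_{\IP}(3,\cdot)$ the convex envelope of the infimum of the bounds in Proposition \ref{twist}?
\end{question}

\section{Proof of Theorem \ref{true}}\label{sec:true}
The lower bound comes from averaging over a finite subspace.

\begin{lemma}\label{avg}
Let $R$ be a stationary set of density at least $\delta$, let $\psi\colon\F_p^n\to V$ be linear, and let $w$ be a probability measure on $\F_p^n$. Then
$$\E_{a\sim w}\,\rho_R(\psi(a))\ge\conv d_w(\delta).$$
\end{lemma}

\begin{proof}
Let $A=\psi^{-1}(R)$ and $\alpha=|A|/p^n$. By stationarity, $\E\alpha\ge\delta$ and the left side equals $\E\Lambda_w(A)$. By Jensen's inequality and monotonicity,
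\[\E\Lambda_w(A)\ge\E\conv d_w(\alpha)\ge\conv d_w(\E\alpha)\ge\conv d_w(\delta).\qedhere\]
\end{proof}

The upper bound comes from a random polynomial.

\begin{lemma}\label{poly}
For $U$ and $f$ as in Definition \ref{HPdef}, there is a stationary set $R$ of density $\int f$ with $\rho_R(\gamma)=S(f)$ for every $\gamma\ne0$.
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the set of maps $Q\colon V\to U$ such that $t\mapsto Q(v+t\gamma)$ belongs to $\mathcal L$ for all $v,\gamma\in V$. This is a closed subgroup of the compact group $U^V$. Translations of $V$ act on it by continuous automorphisms, so they preserve its Haar measure. Choose $Q$ according to this measure. Given $Q$, put each $v\in V$ into $R$ independently with probability $f(Q(v))$. Then $R$ is stationary.

Fix $\gamma\neq0$. The map $Q\mapsto(Q(j\gamma))_{j=0}^{k-1}$ is a continuous homomorphism $\mathcal Q\to\HP$. It is onto: if $P\in\mathcal L$ and $\lambda\colon V\to\F_p$ is linear with $\lambda(\gamma)=1$, then $P\circ\lambda$ lies in $\mathcal Q$ and is sent to $(P(j))_j$. It therefore carries Haar measure to Haar measure. The points $0,\gamma,\dots,(k-1)\gamma$ are distinct because $k\le p$, so
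$$\rho_R(\gamma)=\E\prod_{j=0}^{k-1}f(Q(j\gamma))=S(f).$$
In the same way $Q(0)$ is Haar distributed on $U$, so $R$ has density $\int f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{true}]
By Lemma \ref{corr} and the inequality $c_{\IP}\le c$, it suffices to prove
$$\conv\dHP\le\conv\dAP\le c\le\conv\dHP.$$
For the first inequality, take $m=1$, $U_1=\F_p^n$ and $f=1_A$. Then $S(f)=\Lambda(A)$, so $\dHP\le\dAP$.

For the second, apply Lemma \ref{avg} with $w$ uniform and $\psi$ injective. Then $d_w\ge\dAP$, and the term $a=0$ contributes at most $p^{-n}$. Hence
\begin{equation}\label{subspace}
\max_{a\ne0}\rho_R(\psi(a))\ge\conv\dAP(\delta)-p^{-n}.
\end{equation}
Now let $n\to\infty$.

For the third, Lemma \ref{poly} gives $c\le\dHP$. Moreover $c$ is convex in $\delta$, as in \cite[Proposition 8.2]{Sh}. Indeed, mixing the laws of two stationary sets takes the same convex combination of their densities and of their functions $\rho$. Hence $c\le\conv\dHP$.
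\end{proof}

\begin{remark}
By \eqref{subspace}, all of \eqref{claim} becomes true if IP sets are replaced by infinite-dimensional subspaces.
\end{remark}

\section{Proof of Theorem \ref{false}}\label{sec:false}
Fix $q$ as in the theorem. Then $q\ge4$, and $q$ is not a power of $p$. Put
$$L(\varepsilon)=(1-\varepsilon)(1-(k-1)\varepsilon)=1-k\varepsilon+(k-1)\varepsilon^2.$$
This function is decreasing on $[0,\frac12]$. We show that $c_{\IP}(k,1-1/q)\le L(1/q)$ and that $c(k,1-1/q)>L(1/q)$, which already disproves \eqref{claim}. We then show that the first bound is an equality.

\subsection{A twisted skew product}\label{sec:twist}

\begin{proof}[Proof of Proposition \ref{twist}]
We have $[p]=0$, and so $\zeta^p=1+(\zeta-1)[p]=1$. Also
\begin{equation}\label{cocycle}
[s+t]=[s]+\zeta^s[t].
\end{equation}
Thus $\zeta^t$ and $[t]$ depend only on $t$ modulo $p$. Let $X=G\times G^{\N}$ with its Haar measure $\mu$. For $v=\sum_iv_ie_i\in V$ define
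\begin{equation}\label{action}
T^v(x,\xi)=\Big(x+\sum_i[v_i]\xi_i,\ (\zeta^{v_i}\xi_i)_{i\in\N}\Big).
\end{equation}
By \eqref{cocycle}, $T^uT^v=T^{u+v}$. Each $T^v$ is a continuous automorphism of $X$, so it preserves $\mu$.

Let $\tilde A=A\times G^{\N}$, and let $\gamma=e_F$ with $F\neq\emptyset$. The first coordinate of $T^{j\gamma}(x,\xi)$ is $x+[j]y$, where $y=\sum_{i\in F}\xi_i$ is uniform on $G$ and independent of $x$. So for every $\gamma\in\IP^+(e_n)$, the measure $\mu(\bigcap_jT^{-j\gamma}\tilde A)$ equals the probability in the statement. This bounds $c_{\IP}^{\rec}$, which equals $c_{\IP}$.
\end{proof}

Now take $G=K=\F_q$, let $\zeta\in\F_q^\times$ have order $p$, and let $A=\F_q\setminus\{0\}$. The elements $[j]=(\zeta^j-1)/(\zeta-1)$ with $0\le j<k$ are distinct. So the number of $x$ for which all $x+[j]y$ are non-zero is $q-1$ if $y=0$, and $q-k$ otherwise. Hence
\begin{equation}\label{upper}
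c_{\IP}(k,1-1/q)\le\frac{(q-1)+(q-1)(q-k)}{q^2}=L(1/q).
\end{equation}

\subsection{Ordinary progressions do not attain this value}
We use the following Bonferroni-type inequality, for integers $0\le Z\le k$:
\begin{equation}\label{bonf}
1_{Z=0}\ \ge\ 1-Z+\frac{Z(Z-1)}k+\frac13\,1_{2\le Z\le k-1}.
\end{equation}
To check it, note that $1-Z+Z(Z-1)/k=(Z-1)(Z-k)/k$. This equals $1$ at $Z=0$, vanishes at $Z=1$ and $Z=k$, and is at most $-(k-2)/k\le-1/3$ in between.

The next lemma is a stability statement of a familiar kind. A set can come close to equality in \eqref{bonf} only if its complement behaves like an affine subspace, and no affine subspace has density near $1/q$.

\begin{lemma}\label{gap}
We have $\conv\dAP(1-1/q)>L(1/q)$.
\end{lemma}

\begin{proof}
Let $\sigma>0$ be the distance from $1/q$ to $\{0,1,p^{-1},p^{-2},\dots\}$, and fix $r$ with $p^{-r}\le\sigma^2/2$. Let $A\subseteq\F_p^n$ be arbitrary, and let its complement $B$ have density $\varepsilon$. For independent uniform $x,a\in\F_p^n$ put
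$$Z=\#\{0\le j<k:x+ja\in B\},\qquad\eta=\PP(x\in B,\ x+a\in B,\ x+2a\notin B).$$
The points $x+ja$ are uniform and pairwise independent, so $\E Z=k\varepsilon$ and $\E Z(Z-1)=k(k-1)\varepsilon^2$. The event defining $\eta$ implies $2\le Z\le k-1$. So \eqref{bonf} gives
\begin{equation}\label{first}
\Lambda(A)\ge L(\varepsilon)+\eta/3.
\end{equation}

Let $\phi\colon\F_p^r\to\F_p^n$ be a uniformly random affine map, and let $Y$ be the density of $B'=\phi^{-1}(B)$. The values of $\phi$ are uniform and pairwise independent. Thus $Y$ has mean $\varepsilon$ and variance at most $p^{-r}\le\sigma^2/2$.

For each pair $u\ne v$, the probability that $u,v\in B'$ and $2v-u\notin B'$ is $\eta$. So with probability at least $1-p^{2r}\eta$, the set $B'$ is closed under $(u,v)\mapsto2v-u$. In that case it contains the line through any two of its points. As $p$ is odd, it is then empty or an affine subspace, and so $|Y-1/q|\ge\sigma$. Therefore
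$$\sigma^2(1-p^{2r}\eta)\le\E(Y-1/q)^2\le(\varepsilon-1/q)^2+\sigma^2/2.$$
Since $\sigma^2p^{2r}\ge1$, this implies
\begin{equation}\label{second}
(\varepsilon-1/q)^2+\eta\ge p^{-2r}/2.
\end{equation}

Let $\tau$ be the tangent line to $L$ at $1/q$, so that $L(\varepsilon)=\tau(\varepsilon)+(k-1)(\varepsilon-1/q)^2$. By \eqref{first} and \eqref{second},
$$\Lambda(A)\ge\tau(\varepsilon)+p^{-2r}/6.$$
Here $r$ does not depend on $n$ or $A$, and $\tau$ is decreasing. So $\delta\mapsto\tau(1-\delta)+p^{-2r}/6$ is an affine minorant of $\dAP$. Its value at $1-1/q$ is $L(1/q)+p^{-2r}/6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{false}]
By \eqref{upper}, Lemma \ref{gap} and Theorem \ref{true}, it remains to show that $c_{\IP}(k,1-1/q)\ge L(1/q)$. We use the standard Cauchy--Schwarz proof of Khintchine's theorem.

Let $R$ be stationary, and let its complement $B$ have density $\varepsilon\le1/q$. By \eqref{bonf} and stationarity,
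$$\rho_R(\gamma)\ge1-k\varepsilon+\frac1k\sum_{\substack{0\le i,j<k\\ i\ne j}}\PP\big(0,(j-i)\gamma\in B\big).$$
Given $(\gamma_n)$, put $s_t=\gamma_1+\dots+\gamma_t$. For every $h\in\F_p$,
$$\E_{t,u\le M}\PP\big(0,h(s_u-s_t)\in B\big)=\E\Big(\E_{t\le M}1_B(hs_t)\Big)^2\ge\varepsilon^2.$$
Hence $\E_{t,u\le M}\,\rho_R(s_u-s_t)\ge L(\varepsilon)\ge L(1/q)$. The terms with $t=u$ contribute at most $1/M$. Stationarity gives $\rho_R(-\gamma)=\rho_R(\gamma)$, and $s_u-s_t\in\IP^+(\gamma_n)$ when $t<u$. So some $\gamma\in\IP^+(\gamma_n)$ has $\rho_R(\gamma)\ge L(1/q)-1/M$. Let $M\to\infty$.
\end{proof}

\subsection{The step that fails}\label{sec:gap}
Nothing else in this paper depends on this subsection, which uses the notation of \cite[Section 6]{Sh}. The lower bound for $c_{\IP}^{\rec}$ in \cite[Proposition 8.3]{Sh} relies on \cite[Lemma 6.8]{Sh}. A special case of that lemma says that if $\|g\|_{U^2}=0$, then $g\otimes\bar g\otimes\bar g\otimes g$ has integral $0$ against the IP cubic measure $\mu^{[2]}_{(\gamma_n)}$.

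Consider the system \eqref{action} with $G=\F_q$ and $\zeta$ of order $p$, and take $\gamma_n=e_n$. Let $g(x,\xi)=\chi(x)$, where $\chi$ is a non-trivial additive character. Since $[s+t]-[s]-[t]=(\zeta^s-1)[t]$, the integral
$$\int g\cdot\overline{T^ug}\cdot\overline{T^vg}\cdot T^{u+v}g\,d\mu$$
equals $1$ if $u$ and $v$ have disjoint supports, and $0$ otherwise. Averaging over $v$ and then over $u$ gives $\|g\|_{U^2}=0$.

On the other hand, $\xi_i$ is fixed by $T^{e_j}$ for all $j\neq i$, so it is measurable with respect to the junta factor. Hence $\mu^{[1]}_{(e_n)}$ is carried by pairs with $\xi=\xi'$. On such pairs $g\otimes\bar g=\chi(x-x')$ is invariant under the diagonal action. The integral against $\mu^{[2]}_{(e_n)}$ is therefore $1$. So the lemma is false, as is the weak$^*$ convergence of cubic measures claimed in its proof.

\section{Proof of Theorem \ref{formula}}\label{sec:formula}
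We first prove the lower bound. Let $R$ be stationary of density at least $\delta$, and let $(\gamma_i)$ be any sequence. Apply Lemma \ref{avg} with $w=w_n$ and $\psi(e_i)=\gamma_i$. Every non-zero $a\in\{0,1\}^n$ has $\psi(a)\in\IP^+(\gamma_i)$, and
$$w_n(\{0\})=\frac1{\log n}\int_{1/n}^1(1-\theta)^n\,\frac{d\theta}\theta\le\frac n{\log n}\int_0^1(1-\theta)^n\,d\theta\le\frac1{\log n}.$$
Hence, for every $n\ge2$,
\begin{equation}\label{IPlower}
c_{\IP}(k,\delta)\ge\conv d_{w_n}(\delta)-\frac1{\log n}.
\end{equation}

For the upper bound, let $r=\lceil\log n\rceil$ and $A\subseteq\F_p^n$. Choose $\theta$ as in the definition of $w_n$. Given $\theta$, form disjoint sets $I_1,\dots,I_r\subseteq\{1,\dots,n\}$ by treating the indices independently: each goes into $I_t$ with probability $\theta/r$ for every $t$, and into none of the sets with probability $1-\theta$. Define a linear map $\phi\colon V\to\F_p^n$ by $\phi(e_t)=1_{I_t}$ for $t\le r$ and $\phi(e_t)=0$ for $t>r$. With $x\in\F_p^n$ uniform and independent of $\phi$, the set
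$$R_A=\{v\in V:x+\phi(v)\in A\}$$
is stationary and has density $|A|/p^n$.

Let $\emptyset\ne F\subseteq\{1,\dots,r\}$. Given $\theta$, the vector $\phi(e_F)\in\{0,1\}^n$ has independent coordinates, each equal to $1$ with probability $\theta|F|/r$. Now $\log\theta$ is uniform on an interval of length $\log n$, and $\log(\theta|F|/r)$ is its translate by at most $\log r$. So the law of $\phi(e_F)$ is within $\log r/\log n$ of $w_n$ in total variation. It follows that
$$\rho_{R_A}(e_F)\le\Lambda_{w_n}(A)+\frac{\log r}{\log n}.$$

Mixing the laws of finitely many sets $R_A$ gives a stationary set $R_n$ of density at least $\delta$ with
$$\rho_{R_n}(e_F)\le\conv d_{w_n}(\delta)+\frac1n+\frac{\log r}{\log n}\qquad\text{for all }\emptyset\ne F\subseteq\{1,\dots,r\}.$$
Let $b=\liminf_n\conv d_{w_n}(\delta)$. Take a weak$^*$ limit $R$ of the $R_n$ along a subsequence on which $\conv d_{w_n}(\delta)\to b$. Then $R$ is stationary of density at least $\delta$. Since $r\to\infty$ and $\log r/\log n\to0$, we have $\rho_R(e_F)\le b$ for every finite non-empty $F$. Thus $c_{\IP}(k,\delta)\le b$. Together with \eqref{IPlower} and Lemma \ref{corr}, this proves the theorem.\qed

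\appendix
\section{Hall--Petresco progressions and ordinary progressions}
The last equality in Theorem \ref{true} holds even before convex envelopes are taken. So estimating $\dHP$, a problem raised in \cite[Section 4]{Sh}, is the same as counting ordinary progressions.

\begin{proposition}
For all $3\le k\le p$ we have $\dHP=\dAP$.
\end{proposition}

\begin{proof}
We saw in Section \ref{sec:true} that $\dHP\le\dAP$. Conversely, suppose $\int f\ge\delta$. Let $R$ be the set built in Lemma \ref{poly}, and let $A=R\cap V_n$. Then
$$\E\Lambda(A)=\E_{\gamma\in V_n}\rho_R(\gamma)\le S(f)+p^{-n}.$$
The first two coordinates map $\HP$ onto $U^2$, so the events $\{v\in R\}$ are pairwise independent. Hence the density $\alpha$ of $A$ satisfies $\E|\alpha-\int f|\le p^{-n/2}$.

We can raise the density of $A$ to at least $\delta$ by adding a set of density at most $|\alpha-\int f|+p^{-n}$. Adding a set of density $t$ increases $\Lambda$ by at most $kt$. Taking expectations,
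$$\dAP(\delta)\le S(f)+p^{-n}+k\big(p^{-n/2}+p^{-n}\big).$$
Let $n\to\infty$ and take the infimum over $U$ and $f$.
\end{proof}

\end{document}
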